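\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

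\title[K-moduli of weighted hypersurfaces in every dimension]{K-moduli spaces of certain families of weighted projective hypersurfaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the K-moduli space of hypersurfaces of degree $2(n+3)$ in $\PP(1^{d-1},2,n+2,n+3)$ for all $n\geq 1$ and all dimensions $d\geq 2$. The case $d=2$ is a theorem of Kim, Liu and Wang. Every K-polystable limit is again such a hypersurface, and K-stability is decided by an explicit weight inequality for a discriminant. For $d\geq 3$ these hypersurfaces fill a connected component of the K-moduli space. For $d=2$ the component is larger, and we determine it for all $n$ except $n=2$, where it is already known.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K-polystable Fano varieties of fixed dimension and volume are parameterized by a projective K-moduli space; see \cite{LXZ22,Xu25}. The general theory does not say which varieties occur in this space. Most explicit answers concern surfaces and threefolds, beginning with \cite{MM93,OSS16}. Answers valid in every dimension, such as the one for intersections of two quadrics \cite{SS17}, are much rarer.

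Kim, Liu and Wang \cite[Theorem 1.1]{KLW} described the K-polystable limits of the surfaces of degree $2(n+3)$ in $\PP(1,2,n+2,n+3)$, and found that they all stay in the same weighted projective space. In this paper we prove this in every dimension, and we determine the whole connected component of the K-moduli space in which these varieties lie.

Fix $n\geq1$ and $d\geq 2$, and put
\[
k=n+2,\qquad N=d-1,\qquad P=\CC[x_1,\dots,x_N,y],\quad \deg x_i=1,\quad \deg y=2.
\]
After completing the square, a quasi-smooth hypersurface of degree $2(n+3)$ in $\PP(1^{N},2,k,k+1)_{x,y,z,t}$ has the form
\begin{equation}\label{eq:XF}
X_F\colon\ t^2=F,\qquad F=hz^2+2fz+g,\qquad h\in P_2,\ f\in P_{k+2},\ g\in P_{2k+2}.
\end{equation}
It is a Fano $d$-fold with $-K=\cO(d)$. For any $F$ as in \eqref{eq:XF} we set $\Delta=f^2-hg$. When we call $X_F$ K-semistable, we include that it is normal and well-formed. Two polynomials $F$, or two pairs $(h,\Delta)$, are \emph{equivalent} if they agree up to a graded automorphism and nonzero scalar factors.

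A \emph{monomial valuation} $\lambda$ of a graded polynomial ring is given by any system of homogeneous coordinates together with rational weights for them. We write $\lambda(q)$ for the least weight of a monomial of $q$, and $\ini_\lambda q$ for the part of $q$ of that weight. For a monomial valuation of $P$ in coordinates $x_i,y$, put
\[
\mu_F(\lambda)=2k\sum_{i=1}^N\lambda(x_i)+k(d+2)\lambda(y)-\big(k(d+1)-2d\big)\lambda(h)-d\,\lambda(\Delta).
\]

\begin{theorem}\label{thm:main}
Let $n\geq 1$ and $d\geq 2$. Every quasi-smooth hypersurface of degree $2(n+3)$ in $\PP(1^{d-1},2,n+2,n+3)$ is K-stable. Let $\cF_{d,n}$ be the closure of their locus in the K-moduli space. Then the members of $\cF_{d,n}$ are exactly the K-polystable hypersurfaces $X_F$. Moreover, the following hold.
\begin{enumerate}
\item $X_F$ is K-semistable if and only if $h\Delta\neq0$ and $\mu_F(\lambda)\geq0$ for every monomial valuation $\lambda$ of $P$.
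\item It is K-polystable if and only if, in addition, $(\ini_\lambda h,\ini_\lambda\Delta)$ is equivalent to $(h,\Delta)$ whenever $\mu_F(\lambda)=0$.
\item If $d\geq3$, the K-semistable $X_F$ form a smooth connected component of the K-moduli stack. Two of them are isomorphic only if their equations are equivalent.
\end{enumerate}
\end{theorem}

In \cite{KLW} one always has $h=y$, and the moduli space is a torus quotient. We find the exact range in which this normal form persists. Let $\mathbb V$ be the vector space of pairs $(f,g)\in\CC[x]_{k+2}\oplus P_{2k+2}$, viewed as equations $F=yz^2+2fz+g$. The group $G=\mathrm{GL}_N\times\bG_m$ acts on it by the substitutions $(x,y,z)\mapsto(Ax,c^{-2}y,cz)$. Let $\chi(A,c)=\det(A)^kc^{-k-d}$.

\begin{theorem}\label{thm:GIT}
Every K-polystable $X_F$ has an equation equivalent to one in $\mathbb V$ if and only if
\begin{equation}\label{eq:range}
d<n+2\ \text{ for $n$ even},\qquad d<2(n+2)\ \text{ for $n$ odd}.
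\end{equation}
In this range, for $F\in\mathbb V$, the hypersurface $X_F$ is K-semistable (resp.\ K-polystable) if and only if $F$ is $\chi$-semistable (resp.\ $\chi$-polystable). If also $d\geq3$, then $\cF_{d,n}\cong\mathbb V/\!/_\chi G$.
\end{theorem}

For $d=2$ and $h=y$, the semistability condition becomes $\ord_{x_1}\Delta\leq k$ and $\ord_y\Delta\leq \frac k2+2$, in agreement with \cite[Theorem 1.1]{KLW}.

Theorem \ref{thm:main}(3) fails for $d=2$. A general member of $\cF_{2,n}$ has a point of type $\frac1k(1,1)$ and two nodes, and the nodes can be smoothed. To describe the larger component, we use the following \emph{surfaces of type $k$}, which appear in the classification of Cavey and Prince \cite{CP20}. Here $x$ and $y$ both have degree one.
\begin{itemize}
\item If $k=2m$, take $t^2=hz^2+2fz+g$ in $\PP(1,1,m,m+1)_{x,y,z,t}$, where $h,f,g\in\CC[x,y]$. Put $\Delta=f^2-hg$.
\item If $k=2m-1$, take $zx=Q_1$, $zy=Q_2$ in $\PP(1,1,m,m,k)_{x,y,s,t,z}$, where $Q_i\in\CC[x,y,s,t]$. Then $\Phi=yQ_1-xQ_2$ is an inhomogeneous quadratic polynomial in $s,t$. Let $\Delta$ be the determinant of its symmetric $3\times3$ matrix, and $h$ the determinant of its quadratic part.
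\end{itemize}
In both cases $h$ and $\Delta$ are binary forms of degrees $2$ and $k+4$.

\begin{theorem}\label{thm:surface}
Let $n\geq1$, $n\neq2$. The connected component of the K-moduli space containing $\cF_{2,n}$ is a normal variety of dimension $n+5$. Its members are exactly the surfaces of type $k=n+2$ for which the binary form $h^k\Delta$ is GIT polystable.
\end{theorem}

Thus $\cF_{2,n}$, which has dimension $n+3$, has codimension two in its component. For $n=2$ the point $\frac14(1,1)$ can also be smoothed, and the component is the known K-moduli space of del Pezzo surfaces of degree one \cite{OSS16,ADLLZ}. For odd $k$, the K-stability of the quasi-smooth surfaces of type $k$ is due to Kim and Won \cite{KW23}.

As in \cite{KLW}, we view $X_F$ as a double cover. Instead of crossing walls, we then eliminate $z$. Theorem \ref{thm:reduction} reduces the problem to a pair on $\PP(1^N,2)$ with boundary supported on $h\Delta=0$. Reductions of this kind are known for cones \cite{LZ22,ZZ22} and for Casagrande--Druel varieties \cite{CDFKM,Mal24}. They use a torus action, which $X_F$ does not have in general. Our estimate uses bases compatible with two filtrations, an idea of Abban and Zhuang \cite{AZ22}.

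The second step is to show that $\PP(1^N,2)$ cannot degenerate. We deduce this from the semistability of the canonical extension of the tangent sheaf, due to Tian \cite{Tia92} and Druel, Guenancia and P\u aun \cite{DGP}. It bounds from below the degree of a differential form on the cone, as the Lichnerowicz obstruction of \cite{GMSY} does for functions. The final comparison of moduli spaces follows the continuity method of \cite{MM93,OSS16}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:reduction} proves the reduction to the discriminant, and Section \ref{sec:base} treats degenerations of $\PP(1^N,2)$. Theorems \ref{thm:main}, \ref{thm:GIT} and \ref{thm:surface} are proved in Sections \ref{sec:main}, \ref{sec:GIT} and \ref{sec:surface}. The computations for surfaces of odd type are postponed to Section \ref{sec:comp}.

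\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$. In limit arguments, $O$ is the local ring of a closed point on a smooth curve, and $K$ is its fraction field.

\subsection{Graded pairs}
Let $R=\bigoplus_{m\geq0}R_m$ be a finitely generated normal $\QQ$-Gorenstein graded domain with $\dim R\geq 2$, $R_0=\CC$, and $R_m\neq0$ for $m\gg0$. Let $\omega$ be a homogeneous generator of the $l$-th reflexive power of its canonical module, and put $I(R)=\deg(\omega)/l$. A \emph{graded pair} $(R,\Gamma)$ consists of $R$ and a divisor $\Gamma=\sum c_i\dv(q_i)$, with $c_i\in\QQ_{>0}$ and $q_i\in R$ homogeneous, such that
\[
r:=I(R)-\deg\Gamma>0,\qquad\text{where }\deg\Gamma=\sum c_i\deg q_i .
\]
Its \emph{slope} is $\alpha=r/\dim R$.

The ring $R$ is the section ring of an ample $\QQ$-divisor $L$ on $B=\Proj R$. The \emph{quotient pair} is $(B,\Gamma_B)$, where $\Gamma_B$ is the divisor induced by $\Gamma$ plus the branch divisor of the $\bG_m$-action. It satisfies $-(K_B+\Gamma_B)\sim_\QQ rL$. We call $R$ \emph{well-formed} if $\bG_m$ acts freely in codimension one; then $L$ is a Weil divisor. K-stability notions for $(R,\Gamma)$ refer to the quotient pair.

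A \emph{valuation} of $R$ means a $\bG_m$-invariant valuation $v$ of $\Frac R$ that is trivial or equal to $c\ord_E$, with $c\in\QQ_{>0}$ and $E$ a prime divisor on some model. It need not have a center on $\Spec R$. Put
\[
A_R(v)=A_\omega(v)=c\big(1+\ord_E(\omega)/l\big).
\]
The number $A_\omega(v)$ makes sense for any rational pluricanonical form, and it is unchanged by finite field extensions. The \emph{jumps} of $v$ on a finite-dimensional space are its values on a basis compatible with the filtration it defines. Let $S_R(v)$ be the limit of $\frac1m$ times the mean of the jumps on $R_m$. Then
\[
\beta_{R,\Gamma}(v)=A_R(v)-v(\Gamma)-rS_R(v)
\]
is the usual $\beta$-invariant of $v|_{\CC(B)}$ for the quotient pair. It does not change if we \emph{shift} $v$, that is, add a multiple of the degree to its values on homogeneous elements.

A second grading of $R$ by $\QQ$, compatible with the first, defines a \emph{weight valuation}. It is of \emph{product type} for $(R,\Gamma)$ if the $q_i$ are homogeneous for the second grading. Suppose $R$ is a bigraded complete intersection, with generators of degrees $a_i$ and weights $w_i$, and relations of degrees $a'_j$ and weights $w_j'$. Its Hilbert series gives
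\begin{equation}\label{eq:Sci}
S_R(v)=\frac1{\dim R}\Big(\sum_i\frac{w_i}{a_i}-\sum_j\frac{w'_j}{a'_j}\Big).
\end{equation}
In particular, for a monomial valuation of a polynomial ring,
\begin{equation}\label{eq:betamon}
\beta_{R,\Gamma}(\lambda)=\sum_i\Big(1-\frac{\alpha}{a_i}\Big)w_i-\lambda(\Gamma).
\end{equation}

\subsection{K-stability and K-moduli}
We use the following known results.

\begin{theorem}\label{thm:known}
Let $(R,\Gamma)$ be a graded pair.
\begin{enumerate}
\item \cite{Fuj19,Li17,BX19} It is K-semistable if and only if $\beta(v)\geq0$ for all $v$. It is K-stable if and only if, moreover, equality holds only for shifts of the trivial valuation.
\item \cite{BX19,LWX21} Suppose it is K-semistable. The valuations with $\beta(v)=0$ are, up to scaling and shifting, those induced by special test configurations with K-semistable central fiber. One of these central fibers is K-polystable. The pair is K-polystable if and only if all these valuations are of product type.
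\item \cite{LZhu22,Zhu21} K-semistability and K-polystability are preserved in both directions by crepant finite Galois covers.
\item \cite[Theorems 1.2 and 1.8]{LXZ22} Suppose the quotient pair is klt with stability threshold $\delta<1$. Then $\delta$ is rational and is computed by a divisor. There is an effective $D\sim_\QQ-(K_B+\Gamma_B)$ such that $(B,\Gamma_B+(1-\delta)D)$ is K-semistable.
\item \cite{BLX22,BX19,LXZ22} K-semistability is open in $\QQ$-Gorenstein families. After a finite extension, a K-semistable log Fano pair over $K$ extends to a $\QQ$-Gorenstein family over $O$ with K-polystable special fiber, and this fiber is unique.
\end{enumerate}
\end{theorem}

In (1) one need not assume that the pair is klt. This follows from $\beta\geq0$, because $S_R(v)>0$ for every nontrivial $v$ centered on $\Spec R$.

\begin{theorem}[{\cite[Theorem B and the remarks following it]{DGP}}]\label{thm:DGP}
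Let $X$ be a K-semistable $\QQ$-Fano variety. The extension $0\to\Omega_X^{[1]}\to\cE\to\cO_X\to0$ with class $c_1(X)$ is slope semistable with respect to $-K_X$.
\end{theorem}

\subsection{Leading coefficients}
Our estimates of $S$-invariants rest on the next two lemmas.

\begin{lemma}\label{lem:gauss}
Let $M$ be a function field over $\CC$ with a rational pluricanonical form $\omega$. Let $v$ be a trivial or divisorial valuation of $M(z)$, and let $u=v|_M$. After extending $v$ to $\overline M(z)$, there are $\zeta\in\overline M$ and $\sigma\in\QQ$ such that
\begin{equation}\label{eq:gauss}
v\Big(\sum a_i(z-\zeta)^i\Big)=\min_i\{v(a_i)+i\sigma\}.
\end{equation}
Put $\tau=\sigma-v(z)\geq0$; if $\tau=0$, one can take $\zeta=0$. Then:
\begin{enumerate}
\item $A_{\omega\wedge dz}(v)=A_\omega(u)+\sigma$ and $A_{\omega\wedge dz/z}(v)=A_\omega(u)+\tau$;
\item if $q\in M[z]$ has leading term $az^j$, then $v(q)\leq u(a)+j\sigma$;
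\item if $q=bz^{-i}+\dots+az^j$, then $v(q)\leq\min\{v(az^j),v(bz^{-i})\}+(i+j)\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is trivial, then $v$ is trivial or a multiple of the order at a point of $\PP^1_M$, and \eqref{eq:gauss} is clear. Otherwise Abhyankar's inequality shows that $u$ is divisorial and that the residue field extension is transcendental. Then \eqref{eq:gauss} is the standard description of such an extension, a point of type 2 of the Berkovich line.

Over $M(\zeta)$ the valuation is monomial in $z-\zeta$ and a uniformizer of $u$, which gives (1). The coefficient of $(z-\zeta)^j$ in $q$ is $a$, which gives (2). Applying (2) to $z^iq$ gives the first bound in (3). By (1), $\tau$ is unchanged when $z$ is replaced by $1/z$, and this gives the second bound.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $W$ be a finite-dimensional subspace of a field with a valuation $v$, and let $W_j$ be an increasing filtration of $W$. Suppose $W_j/W_{j-1}$ has a filtration with order function $\nu_j$, such that $v(q)\leq\nu_j(\bar q)$ for $q\in W_j\setminus W_{j-1}$. Then the sum of the jumps of $v$ on $W$ is at most the sum of the jumps of all the $\nu_j$.
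\end{lemma}

\begin{proof}
Take a basis compatible with both filtrations of $W$ \cite[Lemma 3.1]{AZ22}. It induces a basis of each $W_j/W_{j-1}$. The sum of $\nu_j$ over any basis is at most the sum of its jumps.
\end{proof}

\section{Reduction to the discriminant}\label{sec:reduction}

In this section $R$ is any ring as in Section \ref{sec:prelim}, $d=\dim R$, and $z$ is a variable of any degree $k\geq1$. Let $F=hz^2+2fz+g\in R[z]$ be homogeneous, with $h\neq0$ and $\Delta=f^2-hg\neq0$. Fix a boundary $\Gamma$ on $R$ and positive rational numbers $\alpha,w$, and assume
\[
0\leq\gamma\leq w,\qquad\text{where }\gamma:=2w-1+\frac\alpha k .
\]
Define boundaries on $R[z]$ and on $R$ by
\[
\Gamma^+=\Gamma+w\dv F,\qquad \Gamma^-=\Gamma+(w-\gamma)\dv h+\frac\gamma2\dv\Delta .
\]
Since $\deg F=\deg h+2k$ and $\deg\Delta=2\deg h+2k$, their invariants $r$ satisfy $r^+=r^-+\alpha$. So one pair has slope $\alpha$ exactly when the other does. We assume this, and write $\beta^\pm$ for their $\beta$-invariants.

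\begin{theorem}\label{thm:reduction}
If $(R,\Gamma^-)$ is K-semistable, then so is $(R[z],\Gamma^+)$. If $(R,\Gamma^-)$ is K-polystable, $0<\gamma<w$, and $R/(h)$ is reduced, then $(R[z],\Gamma^+)$ is K-polystable.
\end{theorem}

For a valuation $u$ of $R$, put $\sigma_0=\frac12u(\Delta)-u(h)$. Then
\begin{equation}\label{eq:betaminus}
\beta^-(u)=A_R(u)-u(\Gamma)-wu(h)-d\alpha S_R(u)-\gamma\sigma_0 .
\end{equation}
We first show how to lift weight valuations.

\begin{lemma}\label{lem:lift}
Let $u$ be a weight valuation of $R$ such that $R/(\ini_uh)$ is reduced. After a substitution $z\mapsto z+q$ with $q\in R_k$, giving $z$ the weight $\sigma_0$ defines a weight valuation $\tilde u$ of $R[z]$ with the following properties.
\begin{enumerate}
\item $\beta^+(\tilde u)=\beta^-(u)$.
\item $\ini_{\tilde u}F$ has leading coefficient $\ini_uh$ and discriminant $\ini_u\Delta$.
\item If $h$ and $\Delta$ are homogeneous for the second grading, then so is $F$.
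\end{enumerate}
\end{lemma}

\begin{proof}
The substitution replaces $f$ by $f+hq$ and fixes $h$ and $\Delta$. Choose it so that $u(f)$ is maximal. Suppose $2u(f)<u(\Delta)$. Then $(\ini f)^2=\ini h\cdot\ini g$, so $\ini h$ divides $\ini f$, and $u(f)$ can be increased. This is a contradiction. Hence $2u(f)\geq u(\Delta)$, and so $u(hg)\geq u(\Delta)$.

It follows that $\tilde u(F)=u(h)+2\sigma_0$, and that (2) holds. We also have $A(\tilde u)=A_R(u)+\sigma_0$. Since $\dim R_m$ grows like $m^{d-1}$, the mean of $jk/m$ over $R[z]_m=\bigoplus_jR_{m-jk}z^j$ tends to $\frac1{d+1}$. Therefore
\begin{equation}\label{eq:Slift}
S_{R[z]}(\tilde u)=\frac{d}{d+1}S_R(u)+\frac{\sigma_0}{k(d+1)}.
\end{equation}
With \eqref{eq:betaminus}, this gives (1).

In the situation of (3), $R/(h)$ is a reduced bigraded ring in which $f^2=\Delta$. The highest and lowest components of the class of $f$ have nonzero squares. So this class is homogeneous of weight $\frac12u(\Delta)$, and we may choose $f$ homogeneous of that weight. Then $g=(f^2-\Delta)/h$ and $F$ are homogeneous too.
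\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:reduction}]
Let $v$ be a valuation of $R[z]$, and let $u,\zeta,\sigma$ be as in Lemma \ref{lem:gauss}. Filter $R[z]_m$ by the degree in $z$. Lemmas \ref{lem:gauss}(2) and \ref{lem:filter}, with the count used for \eqref{eq:Slift}, give
\[
r^+S_{R[z]}(v)\leq d\alpha S_R(u)+\frac{\alpha}{k}\sigma .
\]
Write $F=h(z-\zeta_1)(z-\zeta_2)$, so that $v(\zeta_1-\zeta_2)=\sigma_0$. Both numbers $v(z-\zeta_i)$ are at most $\sigma$, and the smaller one is at most $\sigma_0$. Hence
\begin{equation}\label{eq:vF}
v(F)\leq u(h)+\sigma+\min\{\sigma,\sigma_0\}.
\end{equation}
Now use Lemma \ref{lem:gauss}(1), equation \eqref{eq:betaminus}, and the identity $1-w-\frac\alpha k=w-\gamma$. Writing $a_+=\max\{a,0\}$, we obtain
\begin{equation}\label{eq:key}
\beta^+(v)\geq\beta^-(u)+\gamma(\sigma_0-\sigma)_++(w-\gamma)(\sigma-\sigma_0)_+ .
\end{equation}
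This proves the first statement.

For the second, let $\beta^+(v)=0$. By \eqref{eq:key}, we have $\beta^-(u)=0$ and $\sigma=\sigma_0$, and \eqref{eq:vF} is an equality. Thus $v(\zeta-\zeta_i)\geq\sigma$ for $i=1,2$, and we may take $\zeta=\frac12(\zeta_1+\zeta_2)=-f/h$. So a valuation with $\beta^+(v)=0$ is determined by its restriction $u$.

Since $(R,\Gamma^-)$ is K-polystable, $u$ is the weight valuation of a grading for which $h$ and $\Delta$ are homogeneous. By Lemma \ref{lem:lift}, its extension $\tilde u$ is of product type and has $\beta^+(\tilde u)=0$. Hence $v=\tilde u$, and Theorem \ref{thm:known}(2) applies.
\end{proof}

\section{Degenerations of the base}\label{sec:base}

Here we show that $\PP(1^N,2)$ is unchanged in K-semistable degenerations of slope greater than $1-\frac1N$.

\begin{proposition}\label{prop:tensor}
Let $(R,\Gamma)$ be K-semistable of slope $\alpha$, with $R$ well-formed and $I(R)\in\ZZ$. Every nonzero homogeneous section of $(\Omega^1)^{\otimes p}$ on the smooth locus of $\Spec R$ has degree at least $p\alpha$.
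\end{proposition}

\begin{proof}
First let $\Gamma=0$. Outside a subset of codimension two in $B$, the sheaf of $1$-forms of degree zero on the cone is the Atiyah extension of $L$. As $L$ is proportional to $-K_B$, this is the sheaf $\cE$ of Theorem \ref{thm:DGP}. It has rank $\dim R$ and determinant $K_B$. So it is semistable of slope $-\alpha$, where degrees are normalized by $\deg L=1$. A tensor of degree $m$ is a section of the reflexive hull of $\cE^{\otimes p}(mL)$, which is semistable of slope $m-p\alpha$. Hence $m\geq p\alpha$.

We reduce the general case to this one. Choose $e\gg0$ with $I(R)+e\in\alpha\ZZ$, and choose $0\neq q\in R_{2e}$. Apply Theorem \ref{thm:reduction} to $F=z_0^2-q$ with $w=\frac12(1-\frac\alpha e)$, so that $\gamma=0$. We get a K-semistable pair $(R[z_0],\Gamma_1)$ of slope $\alpha$, with
\[
\deg\Gamma_1=I(R)+e-(\dim R+1)\alpha=b\alpha
\]
for a positive integer $b$. Write $\Gamma_1=\frac{b\alpha}{2l}\dv Q$, where $\deg Q=2l$ and $l$ is large and divisible.

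Next apply Theorem \ref{thm:reduction} $b$ times, with $F=z_i^2-Q$, $w=\frac12$ and $\gamma=\frac\alpha l$. Each step replaces the part $\frac{\alpha}{2l}\dv Q$ of the boundary by $\frac12\dv(z_i^2-Q)$. So
\[
\Big(R[z_0,\dots,z_b],\ \tfrac12\sum_{i=1}^b\dv(z_i^2-Q)\Big)
\]
is K-semistable of slope $\alpha$. Adjoin square roots of all the $z_i^2-Q$. By Theorem \ref{thm:known}(3), this gives a K-semistable pair $(R',0)$ of slope $\alpha$.

The ring $R'$ is free over $R$, so preimages of subsets of codimension two have codimension two. Hence $R'$ is well-formed, and our tensor pulls back to a nonzero tensor of the same degree on the smooth locus of $\Spec R'$.
\end{proof}

\begin{proposition}\label{prop:poly}
In Proposition \ref{prop:tensor}, suppose that $R$ has the Hilbert function of $P$, that $N\geq2$, and that $\alpha>1-\frac1N$. Then $R\cong P$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be a basis of $R_1$. Let $Z$ be a smooth projective model of the algebraic closure of $\CC(x_2/x_1,\dots,x_N/x_1)$ in $\CC(B)$, on which $\psi=[x_1:\dots:x_N]$ is a morphism. Put $p=\dim Z$ and $H=\psi^*(x_1=0)$. Then $1\leq p\leq N-1$, and $H$ is big and base point free.

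\emph{Step 1: $H^p=1$.} Suppose $H^p\geq2$. On the smooth curve $C$ cut out by $p-1$ general members of $|H|$, we have $h^0(K_C+H)=g(C)-1+H^p>0$. By Kawamata--Viehweg vanishing these sections lift, so $H^0(Z,K_Z+pH)\neq0$. Take a rational $p$-form $\theta\neq0$ on $Z$ with $\dv\theta+pH\geq0$.

The form $\eta=x_1^p\theta$ is regular along every prime divisor $D$ of $\Spec R$. Indeed, the map to $Z$ is defined at the generic point of $D$. If $\ord_Dx_i$ is minimal, this point maps into the open set $x_i\neq0$ of $Z$, where $(x_1/x_i)^p\theta$ is regular.

So $d\eta=px_1^{p-1}dx_1\wedge\theta$ is a nonzero $(p+1)$-form of degree $p$ on the smooth locus. Proposition \ref{prop:tensor} gives $\alpha\leq\frac p{p+1}\leq1-\frac1N$, a contradiction.

Hence $\psi$ is birational onto a linear space, which must be all of $\PP^{N-1}$. Thus the $x_i$ are algebraically independent, and the field of their ratios is algebraically closed in $\CC(B)$.

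\emph{Step 2.} Choose $y\in R_2\setminus\CC[x]$, and suppose that $y$ is algebraic over $\CC(x)$. By Step 1, $y=Q'/Q$ for coprime forms $Q,Q'\in\CC[x]$ with $e=\deg Q\geq1$. Let $\eta=dx_1\wedge\dots\wedge dx_N$. We claim that
\begin{equation}\label{eq:ordeta}
\ord_D\eta\geq\tfrac1e\ord_DQ
\end{equation}
for every prime divisor $D$ of $\Spec R$.

We may assume that $Q$ vanishes on $D$. Then so does $Q'$. Hence $u=\ord_D|_{\CC(x)}$ is a divisorial valuation whose center $W\subset\bA^N$ has codimension at least two. Writing $\eta$ in local coordinates along the divisor defining $u$ shows that $\ord_D\eta\geq A_{\bA^N}(u)-1$.

Take a general point of $W$ and a general line through it. As $W$ has codimension at least two, a smooth hypersurface germ $M$ contains the germs of both. The line shows that $Q|_M$ has multiplicity at most $e$. So $(M,\frac1e\dv Q|_M)$ is log canonical near the point. By inversion of adjunction, so is $(\bA^N,M+\frac1e\dv Q)$. Thus $A_{\bA^N}(u)\geq u(M)+\frac1eu(Q)\geq1+\frac1eu(Q)$, which proves \eqref{eq:ordeta}.

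Now $\eta^{\otimes e}/Q$ is a regular $Ne$-tensor of degree $(N-1)e$. This again contradicts Proposition \ref{prop:tensor}. So $R$ contains the polynomial ring $\CC[x,y]$, and the Hilbert function shows that they are equal.
\end{proof}

\begin{corollary}\label{cor:family}
Let $(P_K,\Gamma)$ be a graded pair over $K$ of slope $\alpha>1-\frac1N$. Suppose its quotient pair extends to a $\QQ$-Gorenstein family $(\cB,\Gamma_\cB)$ over $O$ with K-semistable special fiber. Then, after a graded automorphism of $P_K$, we have $\cB=\Proj P_O$. The special fiber is the quotient of $(P,\Gamma_0)$, where $\Gamma_0$ is obtained by reducing primitive equations of $\Gamma$.
\end{corollary}

\begin{proof}
If $N=1$, then $\cB\cong\PP^1_O$. We choose its coordinates to be $x_1^2$ and $y$, with the first vanishing on the closure of the orbifold point.

Let $N\geq2$, and let $\cL$ be the closure of a divisor in $|\cO(1)|$. The special fiber $B_0$ is integral and principal. Hence $r\cL\sim_\QQ-(K_\cB+\Gamma_\cB)$ and $-K_\cB\sim(N+2)\cL$. In particular $\cL$ is $\QQ$-Cartier. Since $\cB$ is klt, the sheaves $\cO(m\cL)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. So they restrict to $\cO(mL_0)$, where $L_0=\cL|_{B_0}$ is a Weil divisor.

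By Kawamata--Viehweg vanishing, $\bigoplus_{m\geq0}H^0(\cB,m\cL)$ is a flat $O$-algebra whose special fiber is the section ring $R$ of $L_0$. This ring is well-formed, has $I(R)=N+2$, and has the Hilbert function of $P$. By Proposition \ref{prop:poly}, $R\cong P$. Lifting its generators proves the claim.
\end{proof}

\begin{corollary}\label{cor:HM}
Let $(P,\Gamma)$ be a graded pair of slope $\alpha$, where $1-\frac1N<\alpha<1$.
\begin{enumerate}
\item If it is K-semistable, then every valuation with $\beta(v)=0$ is monomial.
\item It is K-semistable if and only if $\beta(\lambda)\geq0$ for all monomial valuations $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Corollary \ref{cor:family} to the test configuration given by Theorem \ref{thm:known}(2). After scaling and shifting $v$, its section ring is the Rees algebra of $v$. So $\gr_vP\cong P$. Choose generators of $\gr_vP$ that are homogeneous for both gradings. Their lifts are coordinates in which $v$ is monomial.

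(2) The pair $(P,\frac12\dv y)$ is a quotient of $\PP^N$, so it is K-semistable, of slope $1$. Add a suitable multiple of a general divisor of large even degree. By interpolation \cite[Proposition 2.13]{ADL24}, we get a K-semistable pair $(P,\Gamma_0)$ of slope $\alpha$.

Put $\Gamma_s=(1-s)\Gamma_0+s\Gamma$, and let $\delta(s)$ be the infimum of $A/S$ over all divisors over the quotient pair. The multiplicities of $\Gamma_0$ and $\Gamma$ along a divisor $E$ are bounded by a fixed multiple of $S(E)$. So $\delta(s)$ is continuous.

Suppose that $(P,\Gamma)$ is not K-semistable. Then for some rational $s\in(0,1]$, the number $\delta=\delta(s)$ satisfies $\delta<1$ and $\delta\alpha>1-\frac1N$. By Theorem \ref{thm:known}(4), take $v$ computing $\delta$, and take $D$ such that $(P,\Gamma_s+(1-\delta)D)$ is K-semistable. This pair has slope $\delta\alpha$. As $D$ is effective, its $\beta$-invariant at $v$ is at most $0$, hence equal to $0$. By (1), $v$ is monomial. Finally, $\beta_{P,\Gamma_s}(v)<0\leq\beta_{P,\Gamma_0}(v)$, and $\beta$ is affine in $s$. So $\beta_{P,\Gamma}(v)<0$.
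\end{proof}

\section{K-moduli space in arbitrary dimension}\label{sec:main}

We return to \eqref{eq:XF}, so $k\geq3$. By Theorem \ref{thm:known}(3), $X_F$ is K-semistable or K-polystable exactly when $(P[z],\frac12\dv F)$ is. Note here that $X_F$ is normal and well-formed as soon as $F$ is reduced. We write $\beta_F$ for the $\beta$-invariant of this pair.

We apply Section \ref{sec:reduction} with
\[
\alpha=\frac d{d+1},\quad w=\frac12,\quad\gamma=\frac\alpha k,\quad
\Gamma_F:=\Gamma^-=\Big(\frac12-\gamma\Big)\dv h+\frac\gamma2\dv\Delta .
\]
We have $0<\gamma<w$ and $1-\frac1N<\alpha<1$. By \eqref{eq:betamon}, $\mu_F(\lambda)=2k(d+1)\beta_{P,\Gamma_F}(\lambda)$.

\begin{proposition}\label{prop:criterion}
For $F\neq0$ the following are equivalent, and they imply that $h$ is reduced.
\begin{enumerate}
\item[(a)] $X_F$ is K-semistable.
\item[(b)] $\beta_F(\lambda)\geq0$ for all monomial valuations of $P[z]$.
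\item[(c)] $h\Delta\neq0$, and $\mu_F(\lambda)\geq0$ for all monomial valuations of $P$.
\item[(d)] $h\Delta\neq0$, and $(P,\Gamma_F)$ is K-semistable.
\end{enumerate}
In this case, $X_F$ is K-polystable if and only if $(P,\Gamma_F)$ is.
\end{proposition}

\begin{proof}
Corollary \ref{cor:HM} gives (c)$\Rightarrow$(d), Theorem \ref{thm:reduction} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. Assume (b).

If $h$ is zero or not reduced, we may assume $h\in\CC x_1^2$. Give $x_1$ weight $1$, give $z$ weight $-2$, and give the other variables weight $0$. Then $\lambda(F)\geq-2$, and \eqref{eq:betamon} gives $\beta_F(\lambda)\leq\alpha(\frac2k-1)<0$. So $h$ is nonzero and reduced. If $\Delta=0$, then $h$ divides $f$, and $F=hz^2$ after translating $z$. Then $\beta_F(\ord_z)=-\frac\alpha k<0$. So $\Delta\neq0$.

Suppose $\mu_F(\lambda)<0$. We modify $\lambda$ so that $\ini_\lambda h$ is reduced. If it is not, a linear change among variables of equal weight makes $\ini_\lambda h=x_1^2$. Increase $\lambda(x_1)$ until $2\lambda(x_1)=\lambda(h-x_1^2)$; this happens because $h\neq x_1^2$. Meanwhile $\lambda(\Delta)$ does not decrease, so $\mu_F$ decreases at rate at least $2d(k-2)$. If the new initial form is again a square, then $\lambda(x_1)$ has reached one of the weights $\lambda(x_2),\dots,\lambda(x_N)$, and we repeat. These weights stay fixed, so the process stops. Now Lemma \ref{lem:lift} gives a monomial valuation with $\beta_F<0$, contradicting (b). This proves (c).

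If $(P,\Gamma_F)$ is K-polystable, so is $X_F$, by Theorem \ref{thm:reduction}. Conversely, let $X_F$ be K-polystable. By Theorem \ref{thm:known}(2) and Corollary \ref{cor:HM}, a monomial $\lambda$ with $\mu_F(\lambda)=0$ degenerates $(P,\Gamma_F)$ to a K-polystable pair.

For any K-semistable pair with the coefficients of $\Gamma_F$, the form in the role of $h$ is reduced. Indeed, $h=x_1^2$ would give
\begin{equation}\label{eq:reduced}
\mu(\ord_{x_1})\leq2d(2-k)<0 .
\end{equation}
So $\ini_\lambda h$ is reduced, and Lemma \ref{lem:lift} gives a lift $\tilde\lambda$ with $\beta_F(\tilde\lambda)=0$. This lift is of product type, so $\ini_{\tilde\lambda}F$ is equivalent to $F$. Graded automorphisms of $P[z]$ preserve $P$, since $k\geq3$. Hence $(\ini_\lambda h,\ini_\lambda\Delta)$ is equivalent to $(h,\Delta)$, and $(P,\Gamma_F)$ is K-polystable.
\end{proof}

\begin{lemma}\label{lem:normalform}
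If $X_F$ is K-semistable and \eqref{eq:range} holds, then $h\notin\CC[x]$.
\end{lemma}

\begin{proof}
Suppose $h\in\CC[x]$, and take $\lambda(x_i)=1$, $\lambda(y)=0$. Then $\mu_F(\lambda)=4(d-k)-d\lambda(\Delta)$, so $d\geq k$. If $k$ is odd, then $f$ has odd degree and lies in $(x_1,\dots,x_N)$. In that case $\lambda(\Delta)\geq2$, so $d\geq2k$.
\end{proof}

\begin{proposition}\label{prop:quasismooth}
If $X_F$ is quasi-smooth, then it is K-stable.
\end{proposition}

\begin{proof}
Let $\lambda$ be a monomial valuation of $P[z]$, shifted so that $\lambda(F)=0$. Denote the degrees of the variables by $a_j$ and their weights by $a_j\nu_j$. Assume $\nu\neq0$. We show that $\beta_F(\lambda)=\sum(a_j-\alpha)\nu_j$ is positive.

Put $D=2k+2$. The Jacobian ideal of $F$ has colength $\prod(D-a_j)/a_j$. For any positive weights, this colength is at least the product of the weighted orders of the partial derivatives divided by the product of the weights. This is the weighted form of the local B\'ezout inequality. Use the weights $a_j(1+e\nu_j)$ with $e>0$ small, and put $b_j=a_j/(D-a_j)<1$. We get $\prod(1+e\nu_j)\geq\prod(1-eb_j\nu_j)$. Taking logarithms,
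\[
eDJ-\frac{e^2}2\sum(1-b_j^2)\nu_j^2+O(e^3)\geq0,\qquad\text{where }J=\sum\frac{\nu_j}{D-a_j}.
\]
Hence $J>0$.

Since $F$ has an isolated singularity, it contains $yz^2$, and it contains $y^{k+1}$ or $y^{k/2+1}z$. In either case
\begin{equation}\label{eq:two}
\nu_y+k\nu_z\geq0,\qquad(k+2)\nu_y+k\nu_z\geq0 .
\end{equation}
With $\epsilon=1-\alpha$, we compute
\[
\beta_F(\lambda)-(2k+1)\epsilon J=\Big(1-\frac\epsilon{2k}\Big)\nu_y+(k-1)\Big(1-\frac\epsilon{k+2}\Big)\nu_z .
\]
The ratio of the second coefficient to the first lies between $1$ and $k$. So the right side is nonnegative by \eqref{eq:two}, and $\beta_F(\lambda)>0$.

By Proposition \ref{prop:criterion}, $(P,\Gamma_F)$ is K-semistable. A valuation $u$ of $P$ with $\beta(u)=0$ is monomial, and $\ini_uh$ is reduced by \eqref{eq:reduced}. Its lift has $\beta_F=0$, so $u$ is a shift of the trivial valuation. Thus $(P,\Gamma_F)$ is K-stable, and $X_F$ is K-polystable.

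A nontrivial $\bG_m$-action on $X_F$ would lift to its graded ring. It would preserve the subring $P[z]$, which is generated in degrees at most $k$, and would multiply $F$ by a character. This would give $\lambda$ with $\nu\neq0$ and $\beta_F(-\lambda)=-\beta_F(\lambda)$, which is impossible. So $X_F$ is K-stable.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $F\in P_K[z]$ define a quasi-smooth hypersurface. After a finite extension, $F$ is equivalent to an element of $P_O[z]$ whose reduction $F_0$ defines a K-polystable hypersurface.
\end{proposition}

\begin{proof}
The pair $(P_K,\Gamma_F)$ is K-semistable. Take its K-polystable limit, and choose coordinates as in Corollary \ref{cor:family}. After a finite extension, rescaling $F$ and $z$ makes $h$ and $\Delta$ primitive elements of $P_O$. Their reductions $h_0,\Delta_0$ define a K-polystable pair, and $h_0$ is reduced by \eqref{eq:reduced}.

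The ring $P_O/(h)$ is flat over $O$ with reduced special fiber. The class of $f$ in $P_K/(h)$ has square $\Delta\in P_O/(h)$. So this class lies in $P_O/(h)$: otherwise, clearing the denominator would give a nonzero element of $P/(h_0)$ with square zero. After translating $z$, we may therefore assume $f\in P_O$. Then $g=(f^2-\Delta)/h$ lies in $P_O$ by Gauss's lemma. The reduction $F_0$ has invariants $(h_0,\Delta_0)$, so $X_{F_0}$ is K-polystable by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The first statement is Proposition \ref{prop:quasismooth}. By Proposition \ref{prop:limit} and the uniqueness of K-polystable limits, every member of $\cF_{d,n}$ is some $X_F$. Conversely, every K-polystable $X_F$ is a limit of quasi-smooth ones. Parts (1) and (2) follow from Proposition \ref{prop:criterion}, Corollary \ref{cor:HM} and Theorem \ref{thm:known}(2).

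For (3), let $d\geq3$ and let $X=X_F$ be K-semistable. Let $X^\circ\subset X$ be the locus over which $\bG_m$ acts freely on the cone. Its complement has codimension at least three. Indeed, for odd $k$ it is finite. For even $k$ it lies in the curve $\{x=t=0\}$, which suffices if $d\geq4$. If $d=3$, this curve is not contained in $X$, by Lemma \ref{lem:normalform}. Since the cone is Cohen--Macaulay, local cohomology gives
\begin{equation}\label{eq:H1}
H^1(X^\circ,\cO(m))=0\qquad\text{for all }m\in\ZZ .
\end{equation}

Let $A'\to A$ be a small extension of Artin local rings. Let $\cX'$ be a deformation of $X$ over $A'$ whose restriction $\cX$ to $A$ is given by an equation \eqref{eq:XF}. The obstruction to extending $\cO_{\cX}(1)$ over $X^\circ$ lies in the complex vector space $H^2(X^\circ,\cO)$. Its $d$-th multiple vanishes, because $\cO_\cX(d)$ is the anticanonical bundle. So an extension $\cL'$ exists.

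By \eqref{eq:H1}, $\bigoplus_mH^0(X^\circ,\cL'^{\otimes m})$ is a flat graded lifting of the coordinate ring of $\cX$. It is therefore a hypersurface ring, and after completing the square its equation has the form \eqref{eq:XF}. Its $\Proj$ agrees with $\cX'$ on $X^\circ$, and hence everywhere, since $X$ is normal.

We have shown that the space of K-semistable equations $F$ maps smoothly to the K-moduli stack. Its image is thus an open, smooth and irreducible substack, lying over $\cF_{d,n}$. It contains every K-polystable point over $\cF_{d,n}$. By openness it contains every point over $\cF_{d,n}$, so it is also closed.

Finally, let $\phi\colon X_F\to X_{F'}$ be an isomorphism. Then $\phi^*\cO(1)\otimes\cO(-1)$ is a torsion line bundle outside a subset of codimension three. The corresponding open subset of the cone has no nontrivial finite \'etale cover, by purity for complete intersections \cite[X.3.4]{SGA2}. So the line bundle is some $\cO(j)$, and $j=0$. Thus $\phi$ comes from an isomorphism of graded rings. This preserves $P[z]$ and sends $F'$ to a multiple of $F$.
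\end{proof}

\section{Comparison with GIT}\label{sec:GIT}

We use King's criterion \cite[Propositions 2.5 and 2.6]{Kin94}. A point $F\in\mathbb V$ is $\chi$-semistable if $\langle\chi,\lambda\rangle\geq0$ for every one-parameter subgroup $\lambda$ of $G$ under which $F$ has a limit. It is $\chi$-polystable if, in addition, the limit lies in the orbit of $F$ whenever equality holds.

\begin{proof}[\bf Proof of Theorem \ref{thm:GIT}]
Assume \eqref{eq:range}. If $h\notin\CC[x]$, we can take $y=h$ and translate $z$ so that $f\in\CC[x]$. So by Lemma \ref{lem:normalform}, every K-semistable $F$ is equivalent to an element of $\mathbb V$. The same normalization works over $O$. An equivalence between two elements of $\mathbb V$ can translate neither $y$ nor $z$, so equivalent elements lie in one $G$-orbit.

A one-parameter subgroup of $G$ is a monomial valuation with $\lambda(yz^2)=0$, and $F$ has a limit exactly when $\lambda(F)=0$. In that case \eqref{eq:betamon} gives
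\[
k(d+1)\beta_F(\lambda)=k\sum\lambda(x_i)-(k+d)\lambda(z)=\langle\chi,\lambda\rangle .
\]
So K-semistability implies $\chi$-semistability, and K-polystability implies $\chi$-polystability.

Conversely, let $F$ be $\chi$-polystable. Choose a curve in $\mathbb V$ through $F$ with quasi-smooth generic member. Proposition \ref{prop:limit} gives a generically equivalent family in $\mathbb V$ with K-polystable special member $F_0$. Since $\mathbb V/\!/_\chi G$ is separated, the polystable points $F$ and $F_0$ lie in one orbit. So $X_F$ is K-polystable. By openness, all $\chi$-semistable points are K-semistable.

If $d\geq3$, Theorem \ref{thm:main}(3) shows that $\mathbb V/\!/_\chi G\to\cF_{d,n}$ is a bijective morphism onto a normal variety. It is therefore an isomorphism.

Now assume that \eqref{eq:range} fails. Put $q=\sum x_i^2$, and take
\[
F=qz^2+2y^{k/2+1}z+q^{k+1}\ \ (k\text{ even}),\qquad F=qz^2+y^{k+1}+q^{k+1}\ \ (k\text{ odd}).
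\]
Up to a constant and a power of $q$, the discriminant is a product of $e$ distinct factors $y-\zeta q$, where $e=k+2$ or $e=k+1$ respectively. The failure of \eqref{eq:range} means that $de\geq k(d+2)$.

Let $\lambda$ be monomial in coordinates $x_i',y'$, shifted so that $\lambda(q)=0$. Then $\sum\lambda(x'_i)\geq0$, because $q$ is nondegenerate. Each factor has $\lambda(y-\zeta q)\leq\lambda(y')$, and at most one factor has positive value. So $\lambda(\Delta)\leq\lambda(y')$ if $\lambda(y')\geq0$, and $\lambda(\Delta)\leq e\lambda(y')$ otherwise. In both cases $\mu_F(\lambda)\geq0$, so $X_F$ is K-semistable. By Lemma \ref{lem:lift} and Proposition \ref{prop:criterion}, its K-polystable degeneration has leading coefficient $\ini_\lambda q\in\CC[x]$ for some $\lambda$. That equation is not equivalent to an element of $\mathbb V$.
\end{proof}

\section{K-moduli space when $d=2$}\label{sec:surface}

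From now on $k\geq3$, $k\neq4$, and $T=\CC[x,y]$ has the standard grading. Let $Y$ be a surface of type $k$. The form $h^k\Delta$ has degree $3k+4$. For $k\geq5$, it is semistable exactly when $h$ is reduced and $\ord_p\Delta\leq\frac{k+4}2$ at both roots $p$ of $h$. For $k=3$, the condition is $3\ord_ph+\ord_p\Delta\leq6$ for all $p\in\PP^1$. Put
\[
b(p)=4k-(3k-4)\ord_ph-2\ord_p\Delta .
\]

\begin{proposition}\label{prop:surfacestable}
If $h^k\Delta$ is polystable, then $Y$ is K-polystable, and its homogeneous coordinate ring is its anticanonical ring.
\end{proposition}

\begin{proof}
For odd $k$ this is proved in Section \ref{sec:comp}. Let $k=2m\geq6$. Apply Section \ref{sec:reduction} to $T[z]$ with $\deg z=m$, $w=\frac12$ and $\alpha=\frac13$. Then $6k\beta^-(\ord_p)=b(p)$.

If $h^k\Delta$ is stable, then $b(p)>0$ for all $p$, so the pair on $\PP^1$ is K-stable. If it is strictly polystable, then $(h,\Delta)$ is equivalent to $(xy,(xy)^{m+2})$. The pair then consists of two points with equal coefficients, and is K-polystable. By Theorems \ref{thm:reduction} and \ref{thm:known}(3), $Y$ is K-polystable. Its coordinate ring is normal, Gorenstein and well-formed with $I=1$, so it is the anticanonical ring.
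\end{proof}

\begin{proposition}\label{prop:surfacelimit}
Let $Y$ be a surface of type $k$ over $K$ with $h\Delta$ squarefree. After a finite extension, it extends to a family of surfaces of type $k$ over $O$ such that $h^k\Delta$ has polystable reduction.
\end{proposition}

\begin{proof}
After a finite extension and changes of coordinates, GIT for binary forms lets us assume that $h,\Delta\in T_O$ are primitive and that $h_0^k\Delta_0$ is polystable. If $k$ is even, then $h_0$ is reduced, and we conclude as in Proposition \ref{prop:limit}.

Let $k=2m-1$. The polynomial $\Phi$ determines $Q_1,Q_2$ up to a translation of $z$. When $h=-xy$, we can diagonalize the quadratic part of $\Phi$ and translate $s,t$ to get
\begin{equation}\label{eq:oddnormal}
\begin{gathered}
\Phi=ys^2-xt^2+2ax^{m+1}s+2a'y^{m+1}t+g,\\
\Delta=a^2x^{k+4}-a'^2y^{k+4}-xyg .
\end{gathered}
\end{equation}
The signs of $a$ and $a'$ do not matter. So, over an algebraically closed field, $(h,\Delta)$ determines the surface whenever $h$ is reduced. It therefore suffices to find some $\Phi$ over $O$ with the given $h$ and $\Delta$.

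If $h_0$ is reduced, we may assume $h=-xy$ and use \eqref{eq:oddnormal}. Otherwise $k=3$, and we may assume $h=\epsilon x^2-y^2$, where $\epsilon$ lies in the maximal ideal and $\Delta_0(1,0)\neq0$. Take
\[
\Phi=-xs^2+2yst-\epsilon xt^2+2x^2(ax+a'y)t+g .
\]
Its invariants are $h$ and $gh+x^5(ax+a'y)^2$. Now $\Delta(1,y)$ is a unit of $O[y]/(y^2-\epsilon)$, so it becomes a square after an \'etale extension of $O$. This gives $a,a'$, and then $g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:surface}]
Let $\cG$ be the closure, in the K-moduli space, of the locus of surfaces of type $k$ with $h\Delta$ squarefree. By Propositions \ref{prop:surfacestable} and \ref{prop:surfacelimit}, its members are exactly the surfaces $Y$ with $h^k\Delta$ polystable.

In a $\QQ$-Gorenstein deformation of such a $Y$, the anticanonical rings form a flat family, by Kawamata--Viehweg vanishing. So they are complete intersections of the same degrees. For even $k$ the equation is still quadratic in $z$, since $m\geq3$. For odd $k$ the only monomials of degree $k+1$ involving $z$ are $zx$ and $zy$. Hence every small deformation is a family of surfaces of type $k$. As in the proof of Theorem \ref{thm:main}(3), the K-moduli stack is smooth over $\cG$, and $\cG$ is a normal connected component.

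The equivalence class of $(h,\Delta)$ is determined by the anticanonical ring. A general class comes from a finite nonempty set of surfaces. So $\dim\cG=2+(k+4)-3=n+5$.

Finally, take a general member $t^2=yz^2+2ax_1^{k+2}z+g$ of $\cF_{2,n}$, with discriminant $\Delta_F$, and put $x=x_1^2$. The second Veronese subring of its coordinate ring is generated by $x,y,z,x_1t$ if $k$ is even, and by $x,y,x_1z,t,z^2$ if $k$ is odd. These generators present it as a surface of type $k$, with invariants $\pm xy$ and $x^2\Delta_F$. The form $(xy)^kx^2\Delta_F$ is stable, so $\cF_{2,n}\subset\cG$.
\end{proof}

\section{Computations when $n$ is odd}\label{sec:comp}

It remains to prove Proposition \ref{prop:surfacestable} for $k=2m-1$. Assume that $h^k\Delta$ is semistable, and let $R$ be the coordinate ring of $Y$.

The quadratic part of $\Phi$ does not vanish at any $p\in\PP^1$, since otherwise $\ord_ph=2$ and $\Delta(p)=0$. As $\Delta\neq0$, it follows that $\Phi$ is irreducible. Away from $\{x=y=0\}$, which has dimension at most two, $\Spec R$ is isomorphic to $\{\Phi=0\}$. So $R$ is a complete intersection domain of dimension three. It has $I(R)=1$ and $\dim R_l=\frac2kl^2+O(l)$.

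We will show that $\beta(v)=A_R(v)-S_R(v)>0$ unless $v$ is a shift of the trivial valuation. These quantities make sense before $R$ is known to be normal. The inequality shows that the generator $\omega$ of the canonical module has no pole on the normalization. Hence the conductor is trivial and $R$ is normal. The normal forms below also show that $R$ is well-formed.

\subsection{$h$ is reduced}
Use the form \eqref{eq:oddnormal}. Completing squares over $\CC(x,y)$ gives $\Phi=ys'^2-xt'^2+\Delta/h$. Put $\xi=\sqrt x$, $\eta=\sqrt y$, and
\[
U=\frac{s'}\xi+\frac{t'}\eta,\qquad V=\frac{s'}\xi-\frac{t'}\eta,\qquad\text{so that }UV=\frac\Delta{h^2}.
\]
Then $R\subset\CC(\xi,\eta)[U,U^{-1}]$, and $\omega$ is a constant multiple of $h^{-1/2}dx\wedge dy\wedge dU/U$.

Shift $v$ so that $\min\{v(x),v(y)\}=0$. On binary forms we then have $v=\rho\ord_p$, with $\rho\geq0$ and $p\in\PP^1$. Extend $v$ to $\CC(\xi,\eta,U)$, and let $\tau$ be given by Lemma \ref{lem:gauss} for the variable $U$. Then
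\begin{equation}\label{eq:Aodd}
A_R(v)=\rho-\tfrac12v(h)+\tau .
\end{equation}

\begin{lemma}\label{lem:odd}
We have $6k\beta(v)\geq\rho\,b(p)+(6k-8)\tau$. The inequality is strict unless $v(U)=v(V)$.
\end{lemma}

\begin{proof}
The ring $R$ is free over $\CC[x,y,z]$ with basis $1,s,t,st$. Filter it by giving $x,y,s,t,z$ the orders $0,0,1,1,2$. Up to constants, the leading terms of $s,t,z$ in $U$ are $\xi U$, $\eta U$, $U^2$. An element of $R_l$ of order $j\geq1$ is therefore a Laurent polynomial
\[
q=a(\xi,-\eta)V^j+\dots+a(\xi,\eta)U^j .
\]
The map $q\mapsto a$ identifies the $j$-th graded piece with the forms of degree $e=2l-jk$ in $\xi,\eta$. By Lemma \ref{lem:gauss}(3), $v(q)\leq\nu_j(a)+2j\tau$, where
\[
\nu_j(a)=\min\big\{v(a(\xi,\eta))+jv(U),\ v(a(\xi,-\eta))+jv(V)\big\}.
\]

Let $\theta_0\leq\dots\leq\theta_e$ be the jumps of $\nu_j$. The subspace $\{\nu_j\geq\theta_i\}$ has codimension at most $i$. If $h(p)\neq0$, it is defined by vanishing conditions at the two points over $p$, and each order of vanishing has value $\rho$. If $h(p)=0$, there is one point, and each order has value $\rho/2$. In both cases, and also if $\rho=0$,
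\[
(\theta_i-jv(U))_++(\theta_i-jv(V))_+\leq\rho i .
\]
So $\theta_i\leq\frac j2v(UV)+\frac{\rho i}2$. On $R_l$, the means of $j/l$ and $e/l$ tend to $\frac2{3k}$ and $\frac43$. Lemma \ref{lem:filter} gives
\[
S_R(v)\leq\frac\rho3+\frac1{3k}\big(v(\Delta)-2v(h)+4\tau\big).
\]
Together with \eqref{eq:Aodd}, this is the stated inequality.

We also have $\theta_i\leq j\min\{v(U),v(V)\}+\rho i$. If $v(U)\neq v(V)$, this improves the previous bound by an amount of order $l$ for a positive proportion of the pairs $(i,j)$. The inequality is then strict.
\end{proof}

\begin{lemma}\label{lem:reducedcase}
If $h$ is reduced, then $\beta(v)>0$ for every nontrivial $v$ normalized as above.
\end{lemma}

\begin{proof}
Since $k$ is odd, $b(p)>0$ except when $k=3$, $h(p)\neq0$ and $\ord_p\Delta=6$, where $b(p)=0$. So $\beta(v)\geq0$. Equality forces $\tau=0$, $v(U)=v(V)$ and $\rho\, b(p)=0$. If $\rho=0$, then $v$ is trivial. Thus only the exceptional case remains. There, after scaling to $\rho=1$, the only candidate is the valuation $v_p$ with $\tau=0$ and $v(U)=v(V)=3$.

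Change $x,y$ so that $p=\{x=0\}$. The center $(s_0,t_0)$ of the conic $\Phi=0$ is regular at $p$. Translate $s,t$ by quadratic forms so that $s_0,t_0$ vanish to order three at $p$. The linear coefficients of $\Phi$ are now cubic forms divisible by $x^3$. Its constant term is a quintic form divisible by $x^6$, hence zero. So $Y$ is given by
\[
zx=q_1(s,t),\qquad zy=q_2(s,t)-x^2\ell(s,t),
\]
with $q_1,q_2$ quadratic and $\ell$ linear. The form $q_1$ is nondegenerate. Also $\ell\neq0$ and $\ell\nmid q_1$, because $\ord_p\Delta$ is exactly $6$.

Give $x,y,s,t,z$ the weights $1,0,3,3,5$. The initial equations are $zx=q_1$ and $zy=-x^2\ell$. They define a complete intersection domain, since $yq_1+x^3\ell$ is irreducible. So the weights define a valuation $v'$ of $R$ with this graded ring.

We have $v'(U),v'(V)\geq3$ and $v'(UV)=6$, so both values equal $3$. The residue of $U/x^3$ is transcendental over the residue field of $\CC(x,y)$, because the graded ring has dimension three. Hence $\tau=0$ and $v'=v_p$. By \eqref{eq:Aodd} and \eqref{eq:Sci},
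\[
\beta(v_p)=1-\frac13\Big(1+\frac32+\frac32+\frac53-\frac64-\frac54\Big)=\frac1{36}>0 .\qedhere
\]
\end{proof}

\subsection{$h$ is not reduced}
Now $k=3$. We may assume that $h$ is a multiple of $y^2$, so $\Delta(1,0)\neq0$. The quadratic part of $\Phi$ can be brought to the form $yst-xs^2$. After translating $s$ and rescaling,
\[
\Phi=t(ys-x^3)-(xs^2+fs+g),\qquad f\in T_3,\ g\in T_5 .
\]
Write $fs+g=yL_1+xL_2$, with $L_1,L_2\in T[s]$ of degree at most one in $s$. Then $Y$ is given by $zx=st-L_1$ and $zy=s^2+x^2t+L_2$.

Set $y=1$. Up to a constant, $\Delta=x^7+fx^3+g$. With $U=s-x^3$ and $V=\Delta/U$, we have $t=xU+2x^4+f+V$. So every $q\in R_l$ has an expansion
\begin{equation}\label{eq:expansion}
q=a'V^i+\dots+aU^j,\qquad i,j\geq0,
\end{equation}
with coefficients in $\CC[x]$.

\begin{lemma}\label{lem:degrees}
In \eqref{eq:expansion}, we have
\[
\deg a\leq\min\{l+i-2j,\ 2l-3j\},\qquad \deg a'\leq\min\{l-3i+j,\ 2l-4i\}.
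\]
\end{lemma}

\begin{proof}
Give $x,U$ the degrees $1,3$, so that $V$ has degree $4$. Then $s,t,z$ have degrees at most $3,4,6$. So $q$ has degree at most $2l$, which gives the second bound in each minimum.

Next give $x,s$ the degrees $1,2$ in the field $\CC(x,s)$. Then $U$ has degree $3$. The elements $t=(xs^2+fs+g)/U$ and $z=(st-L_1)/x$ have degrees at most $2$ and $3$. So the polynomial $U^iq\in\CC[x,s]$ has degree at most $l+3i$. Its degree in $s$ is at most $i+j$, and the coefficient of $s^{i+j}$ is $a$. Its value at $s=x^3$ is $a'\Delta^i$. Hence $\deg a+2(i+j)\leq l+3i$ and $\deg a'+7i\leq(l+3i)+(i+j)$.
\end{proof}

\begin{lemma}\label{lem:nonreducedcase}
If $h$ is not reduced, then $\beta(v)>0$ for every nontrivial $v$ with $v(y)=0$.
\end{lemma}

\begin{proof}
On $\CC[x]$, either $v=\rho\ord_p$ with $\rho\geq0$, or $v=\rho\deg$ with $\rho<0$. In both cases the mean jump on polynomials of degree at most $e$ is $\rho e/2$. The form $\omega$ is a constant multiple of $y^{-1}dx\wedge dy\wedge dU/U$, so $A_R(v)=\rho+\tau$.

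Rescale $i,j$ by $l$, and put
\[
d_U=\min\{1+i-2j,\ 2-3j\},\qquad d_V=\min\{1-3i+j,\ 2-4i\}.
\]
Consider the two polygonal paths in the $(i,j)$-plane with vertices
\[
(0,0),\ (\tfrac12,\tfrac12),\ (\tfrac12,\tfrac23)\qquad\text{and}\qquad(0,0),\ (0,\tfrac12),\ (\tfrac13,\tfrac23),\ (\tfrac12,\tfrac23).
\]
Approximate $l$ times either path by a monotone lattice path, and filter $R_l$ by the range of exponents in \eqref{eq:expansion}. By Lemma \ref{lem:degrees}, each graded piece embeds in the polynomials of degree at most $ld_U+O(1)$ or $ld_V+O(1)$, according as $j$ or $i$ increases.

Along both paths $d_U,d_V\geq0$ and $\int(d_U\,dj+d_V\,di)=\frac23$. Since $\dim R_l=\frac23l^2+O(l)$, the codimensions of these embeddings add up to $O(l)$. So they do not affect the limit. Lemmas \ref{lem:gauss}(3) and \ref{lem:filter} give
\begin{align*}
\tfrac23S_R(v)\leq{}&\int d_U\Big(\frac\rho2d_U+jv(U)+(i+j)\tau\Big)dj\\
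&+\int d_V\Big(\frac\rho2d_V+iv(V)+(i+j)\tau\Big)di .
\end{align*}
Evaluating on the two paths, and rounding up the coefficient of $\tau\geq0$, we find
\begin{align}
144\,S_R(v)&\leq51\rho+23v(U)+9v(V)+78\tau,\label{eq:path1}\\
144\,S_R(v)&\leq65\rho+9v(U)+16v(V)+78\tau.\label{eq:path2}
\end{align}
Add twice \eqref{eq:path2} to \eqref{eq:path1}, and use $UV=\Delta$. This gives
\[
432\,\beta(v)\geq251\rho-41v(\Delta)+198\tau .
\]
If $\rho\geq0$, then $v(\Delta)\leq6\rho$, and the right side is at least $5\rho+198\tau$. If $\rho<0$, then $v(\Delta)=7\rho$, and it equals $36|\rho|+198\tau$. So $\beta(v)>0$ unless $\rho=\tau=0$. In that last case $v(U)=-v(V)\neq0$. One of \eqref{eq:path1} and \eqref{eq:path2} then gives $S_R(v)<0=A_R(v)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:surfacestable} for odd $k$]
By Lemmas \ref{lem:reducedcase} and \ref{lem:nonreducedcase}, $R$ is normal and $(R,0)$ is K-stable. Points with nontrivial stabilizer lie in $\{x=y=0\}$. If $h$ is reduced, this locus is a single point of $Y$. Otherwise it is the curve $\{x=y=s=0\}$, on which $t$ and $z$ have the coprime degrees $2$ and $3$. So $R$ is well-formed. Since it is Gorenstein with $I(R)=1$, it is the anticanonical ring of $Y$, and $Y$ is K-stable.
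\end{proof}

\end{document}
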